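# Exact Multiplicity Dependence of the Non-extensive Parameters in an Expanding Fireball

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tsallis fits to strange-hadron spectra in $p+p$ collisions at the LHC show that, with growing multiplicity $N$, the parameter $q$ falls, the temperature $T$ rises, and the radius $R$ falls and levels off. We derive all three trends from the full nonlinear Boltzmann equation. To do so we construct an exact non-equilibrium solution for a finite fireball of massless partons expanding into vacuum. It allows any opacity, any scattering-angle distribution and strange-quark production. The trends are proved for a class of moment fits, and for hadrons of any mass formed by scale-invariant fragmentation. For the parton spectrum, $q(N)$, $T(N)$ and $R(N)$ are found in closed form. The second-moment value of $q$ tends to $9/8$, not to 1, and the excess decays as $N^{-7/3}$. Strange quarks have a smaller $q$, a larger $T$ and a smaller $R$ than the inclusive spectrum, although all flavours have the same mean free path.

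## I. Introduction

High-multiplicity $p+p$ collisions show enhanced strangeness and hardened transverse momentum spectra, as nuclear collisions do [1]. The spectra are exponential at low $p_T$ and follow a power law at high $p_T$. They are therefore commonly described by the Tsallis distribution [2, 3], whose parameters are a volume $V=4\pi R^3/3$, a temperature $T$ and the non-extensive parameter $q$.

Khuntia, Tripathy, Sahoo and Cleymans [4] fitted this distribution to the $K^0_S$, $\Lambda$, $\Xi$ and $\Omega$ spectra at 7 TeV, class by class in multiplicity. They found that $T$ rises with multiplicity. For the baryons $q$ and $R$ fall, with $R$ levelling off, while for kaons both are nearly constant. They interpreted the fall of $q$ as an approach to equilibrium at $q=1$, and the ordering of the species as an earlier freeze-out of multi-strange hadrons. They regarded the fall of $R$ as counter-intuitive. Later surveys cover more species, energies and event classes [5, 6], but the multiplicity dependence is still obtained by fitting.

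Dynamical treatments have used simplified collision terms. The relaxation time approximation has been applied to Tsallis initial states [7]. Wilk and Włodarczyk [8] assume that the distribution keeps its Tsallis form and postulate that $q-1$ decays exponentially in time. Neither approach gives $q$, $T$ and $R$ as functions of the multiplicity of a finite system.

Exact non-equilibrium solutions with the full relativistic collision term are known for homogeneous gases. Bazow et al. [9] solved the case of isotropic scattering, Hu [10] included angular dependence, and Wei et al. [11] treated elastic mixtures. Ref. [11] lists spatial inhomogeneity and inelastic processes as open extensions. Radially expanding systems have been solved by conformal maps, but in the relaxation time approximation [12, 13]. The closest of these works is that of Noronha and Denicol [13] on the conformal soliton flow of Refs. [14–16].

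Here we use the same flow and the idea of a conformal map, but keep the full collision term. To our knowledge, the result is the first exact non-equilibrium solution of this equation for a finite relativistic fireball. It turns the trends of Ref. [4] into theorems within a definite model, and it shows which of their usual interpretations do not follow.

Section II defines the fit, constructs the solution, and then derives and discusses the multiplicity dependence. Section III gives a summary.

## II. Non-extensivity and momentum spectra of a fireball

### A. Non-extensive statistics

Write $\delta=q-1$. The Tsallis distribution at zero chemical potential is

$$
\frac{d^3N}{d^3p}=\frac{gV}{(2\pi)^3}F(E),\qquad F(E)=\Big[1+\frac{\delta E}{T}\Big]^{-q/\delta},\qquad E=\sqrt{p^2+m^2}. \tag{1}
$$

At mid-rapidity this is the fit function of Ref. [4]. Our spectra are isotropic, so the mid-rapidity $p_T$ spectrum determines the whole distribution.

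We fix the parameters by matching three quantities: the yield, the mean momentum $\bar p$, and $\langle\varphi(p/\bar p)\rangle$. Here $\varphi$ is any continuous, convex, non-affine function on $[0,\infty)$ of at most quadratic growth. A solution with $T>0$ and $0<\delta<1/3$ is called a *$\varphi$-fit*. The choice $\varphi(x)=x^2$ is the *second-moment fit*.

For $m=0$, integration of Eq. (1) gives

$$
T=\frac{\bar p}{3}(1-3\delta),\qquad V=\frac{27\pi^2N}{g\bar p^{\,3}}\,h(\delta),\qquad \frac{\langle p^2\rangle}{\bar p^{\,2}}=\frac43\,\frac{1-3\delta}{1-4\delta}, \tag{2}
$$

where $h(\delta)=(1-\delta)(1-2\delta)/(1-3\delta)^3$ is increasing. The last relation requires $\delta<1/4$.

To compare fits at arbitrary mass, measure momenta in units of $\bar p$ and put $\mu=m/\bar p$. The normalized curve is $\rho(p)=p^2F/J$, with $J=\int_0^\infty p^2F\,dp$. Its temperature is fixed by the condition that the mean be 1.

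**Lemma 1.** Let primes refer to a second curve of unit mean.

(i) If $\delta'=\delta$ and $\mu'<\mu$, the second curve exists whenever the first does, and $T'>T$, $J'>J$, $\langle\varphi\rangle'\ge\langle\varphi\rangle$.

(ii) If $\mu'=\mu$ and $\delta'<\delta$, then $J'>J$ and $\langle\varphi\rangle'<\langle\varphi\rangle$. Also $T'>T$, provided $\mu=0$ or $T'\le\mu$.

*Proof.* We use the crossing argument of Ref. [17]. Two distinct probability densities with equal means cross at least twice. Suppose they cross exactly twice and $\rho_1-\rho_2$ has the sign pattern $+,-,+$. Subtracting from $\varphi$ its chord through the crossing points makes the integrand of $\int\varphi\,(\rho_1-\rho_2)$ non-negative. Hence $\langle\varphi\rangle_1>\langle\varphi\rangle_2$, unless both are infinite.

(i) The slope $-d\ln F/dp=qp/[E(T+\delta E)]$ decreases with $T$ and with $\mu$. The mean therefore increases with both, and it diverges as $T\to\infty$. So $T'$ exists, is unique and exceeds $T$. Then $F'>F$ at every $p$, which gives $J'>J$.

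The difference $\rho'-\rho$ has the sign of $c\,(T+\delta E)-(T'+\delta E')$ for some constant $c>0$. The $p$-derivative of this expression has the sign of $c-E/E'$, and $E/E'$ decreases with $p$. The pattern is therefore $+,-,+$.

(ii) Regard $D=\ln(\rho/\rho')$ as a function of $E\ge0$. Its derivative has the sign of

$$
q'(T+\delta E)-q(T'+\delta'E)\equiv(\delta-\delta')(E-E_*).
$$

Since there are two crossings at $E>\mu$, we have $E_*>\mu$, and the pattern is $+,-,+$. It follows that $D(0)=\ln(J'/J)>0$. Setting $E=T'$ in the displayed identity gives $q'(T'-T)=(\delta-\delta')(E_*-T')$, which is positive if $T'\le\mu$. For $\mu=0$, use Eq. (2). ∎

In particular, a $\varphi$-fit is unique when it exists.

### B. The collision term

We consider classical massless partons that obey $p\cdot\partial f=C[f]$ with the full binary collision integral. The distribution $f$ includes the degeneracy.

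Let $\xi$ be the squared sine of half the centre-of-mass scattering angle. Its distribution is arbitrary but independent of energy, and the azimuth is uniform. We assume

$$
\lambda\equiv2\langle\xi(1-\xi)\rangle>0 .
$$

Isotropic scattering has $\lambda=1/3$. The total cross section is

$$
\sigma=\kappa\,n^{-2/3}, \tag{3}
$$

where $n$ is the rest-frame density and $\kappa>0$ is a constant. In equilibrium this means $\sigma\propto1/T^2$, the usual choice for a constant ratio of shear viscosity to entropy [18].

Suppose $f$ is isotropic in a local frame with velocity $u$. The equation then reads

$$
\frac{p\cdot\partial f}{u\cdot p}=n\sigma\,(f^+-f), \tag{4}
$$

where $f^+$ is the isotropic distribution of partons leaving collisions, normalized to the density $n$.

The next lemma is a tool, and we claim no novelty for it. For isotropic scattering it restates the moment equations of Ref. [9]. Superpositions of temperatures go back to the non-relativistic theory [19].

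**Lemma 2.** Collisions between Boltzmann distributions at temperatures $\theta_1$ and $\theta_2$, at fixed $\xi$, produce a Boltzmann distribution at temperature $(1-\xi)\theta_1+\xi\theta_2$.

*Proof.* The angle $\vartheta$ between the incoming momenta carries the flux weight $1-\cos\vartheta$, whatever the energies. Hence $C=\cos^2(\vartheta/2)$ has density $2(1-C)$ on $[0,1]$.

With $s=2p_1\cdot p_2$, the outgoing momentum is

$$
p_1'=(1-\xi)p_1+\xi p_2+\sqrt{\xi(1-\xi)s}\;e ,
$$

where $e$ is a unit spacelike vector orthogonal to $p_1$ and $p_2$. The part of $u$ orthogonal to $p_1$ and $p_2$ has squared length $4E_1E_2C/s$. Therefore

$$
E_1'=(1-\xi)E_1+\xi E_2+2\sqrt{\xi(1-\xi)E_1E_2C}\,\cos\psi , \tag{5}
$$

with $\psi$ uniform.

Now let $X_1,X_2\in\mathbb C^3$ be independent complex Gaussian vectors whose components have variances $\theta_1$ and $\theta_2$. Then $|X_i|^2$ has the Boltzmann density, proportional to $E^2e^{-E/\theta_i}$. The overlap of the two directions is independent of the lengths and equals $\sqrt C\,e^{i\psi}$, with the same distributions of $C$ and $\psi$ as above.

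Thus Eq. (5) has the distribution of $|\sqrt{1-\xi}\,X_1+\sqrt\xi\,X_2|^2$. The vector inside is Gaussian with variance $(1-\xi)\theta_1+\xi\theta_2$. ∎

Let $B(P,P')$ be the distribution of $(1-\xi)\theta_1+\xi\theta_2$, with $\theta_1$ and $\theta_2$ drawn independently from $P$ and $P'$. By Lemma 2, a homogeneous mixture of Boltzmann distributions stays a mixture. Its temperature distribution obeys

$$
\partial_\tau P_\tau=B(P_\tau,P_\tau)-P_\tau , \tag{6}
$$

where $\tau$ counts collisions per parton. Wild's series [20] solves this equation:

$$
P_\tau=e^{-\tau}\sum_{k\ge1}(1-e^{-\tau})^{k-1}P^{(k)},\qquad P^{(1)}=P_0,\qquad P^{(k)}=\frac1{k-1}\sum_{j=1}^{k-1}B(P^{(j)},P^{(k-j)}).
$$

We take $P_0$ to have a finite second moment. Equation (6) then has three immediate consequences.

1. The measure $e^\tau P_\tau$ increases with $\tau$.
2. The mean $\bar\theta$ is conserved, and the relative variance is $v(\tau)=v_0e^{-\lambda\tau}$.
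3. If $P_0$ is not a point mass, $\int\Phi\,dP_\tau$ decreases strictly for every strictly convex $\Phi$ of at most quadratic growth. This follows from Jensen's inequality applied to $\Phi((1-\xi)\theta_1+\xi\theta_2)$.

### C. The expanding fireball

For a length $L$ and $t\ge0$, define

$$
K^\mu=\frac{(L^2+t^2+r^2,\;2t\,\mathbf x)}{2L},\qquad \eta=\arctan\frac{t+r}{L}+\arctan\frac{t-r}{L},\qquad \Omega=\sqrt{K\cdot K}.
$$

The velocity $u=K/\Omega$ is the conformal soliton flow. It describes matter that is at rest at $t=0$ and then expands radially. We also define the opacity

$$
\Gamma=\kappa\,(N/2\pi^2)^{1/3}. \tag{7}
$$

The cube root is the familiar scaling of conformal systems [21].

**Theorem 1.** The function

$$
f(x,p)=\frac N2\int P_{\Gamma\eta}(d\theta)\;\theta^{-3}\,e^{-K\cdot p/\theta} \tag{8}
$$

solves the Boltzmann equation with cross section (3) for all $t\ge0$. It describes $N$ partons with finite total energy. As $t\to\infty$, their energy spectrum tends to

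$$
\frac{dN}{dE}=\frac{2N}{\pi}\int_0^\pi d\eta\,\sin^2\eta\int P_{\Gamma\eta}(d\theta)\,\frac{E}{w^2}\,e^{-E/w},\qquad w=\frac{2\theta\sin^2\eta}{L}. \tag{9}
$$

*Proof.* Direct calculation gives

$$
4L^2\Omega^2=[L^2+(t+r)^2][L^2+(t-r)^2],\qquad \partial_\mu\eta=K_\mu/\Omega^2 .
$$

Along a ray $\mathbf x=\mathbf x_0+\hat{\mathbf p}\,t$, the quantity $K\cdot p=E(L^2+x_0^2)/2L$ is constant. The streaming operator therefore acts only on $\eta$, and the left side of Eq. (4) is $(\Gamma/\Omega)\,\partial_\tau f$ at $\tau=\Gamma\eta$.

In the frame $u$, Eq. (8) is a mixture of Boltzmann distributions at temperatures $\theta/\Omega$. Its density is $n=N/(2\pi^2\Omega^3)$, so $n\sigma=\kappa n^{1/3}=\Gamma/\Omega$. By Lemma 2, Eq. (4) reduces to Eq. (6). At $t=0$ one has $\int d^3x\,\Omega^{-3}=2\pi^2$, so the number of partons is $N$.

For the spectrum, integrate over $\mathbf x_0$ at fixed $\mathbf p$. Split $\mathbf x_0$ into a component $\ell$ along $\mathbf p$ and a transverse part $\mathbf b$. As $t\to\infty$ we have $t-r\to-\ell$, so $\eta$ tends to the angle in $(0,\pi)$ with $\ell=L\cot\eta$.

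By property 1, $P_\tau\le e^{\pi\Gamma}P_{\pi\Gamma}$ for $\tau\le\pi\Gamma$. Dominated convergence therefore applies to the spectrum and to its first two moments. The Gaussian integral over $\mathbf b$ gives $2\pi L\theta/E$. Substituting $L^2+\ell^2=L^2/\sin^2\eta$ and $|d\ell|=L\,d\eta/\sin^2\eta$ gives Eq. (9). The total energy is finite by Eq. (11) below. ∎

No freeze-out surface is imposed. A ray labelled by $\eta$ crosses a finite optical depth $\Gamma\eta$ on its way out.

Equation (9) says that the final energy is the random variable

$$
E=\frac2L\,S\,\theta\,Z,\qquad S=\sin^2\eta . \tag{10}
$$

Here $\eta$ has density $(2/\pi)\sin^2\eta$, $\theta$ is drawn from $P_{\Gamma\eta}$, and $Z$ is independent with density $Ze^{-Z}$. Since $\langle S\rangle=3/4$ and $\langle S^2\rangle=5/8$, the mean energy is

$$
\bar E=3\bar\theta/L . \tag{11}
$$

From now on the initial state is locally of Tsallis form, with $0<\delta_0<1/4$:

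$$
f(0,\mathbf x,\mathbf p)=g\Big[1+\frac{\delta_0E}{T_0(r)}\Big]^{-q_0/\delta_0},\qquad T_0(r)=\frac{T_c}{1+r^2/L^2}. \tag{12}
$$

This is a mixture of Boltzmann distributions [22]. It equals Eq. (8) with $\theta=LT_c/(2\delta_0Y)$, where $Y$ has a gamma distribution of shape $1/\delta_0-2$. Hence

$$
\bar\theta=\frac{LT_c}{2(1-3\delta_0)},\qquad v_0=\frac{\delta_0}{1-4\delta_0},\qquad N=\frac{2g\bar\theta^{\,3}}{h(\delta_0)} . \tag{13}
$$

Multiplicity classes differ in $T_c$, and possibly in $L$. They share $q_0$, $\kappa$ and the angular distribution.

### D. Results and Discussion

Let a hadron species of mass $m\ge0$ be produced by scale-invariant fragmentation. Each parton yields a fixed mean number of these hadrons, with momentum $zE$ along the parton direction. The distribution of $z\in(0,1]$ is arbitrary but fixed. The case $m=0$, $z=1$ is the parton spectrum itself.

**Theorem 2.** Suppose that $L$ is fixed, or more generally that $L/N^{1/3}$ does not increase with $N$. For any $m$ and any $\varphi$, on the set of multiplicities where the $\varphi$-fit exists:

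(a) $q$ decreases strictly with $N$ and stays bounded away from 1.

(b) $R/L$ decreases strictly with $N$ and stays bounded away from 0.

(c) $T$ increases strictly with $N$, provided $m=0$ or $T\le m$.

The condition $T\le m$ holds for every fit tabulated in Ref. [4].

*Proof.* By Eq. (10),

$$
\frac p{\bar p}=\frac23\,\frac z{\langle z\rangle}\,S\,\frac\theta{\bar\theta}\,Z .
$$

At fixed $z$ and $\eta$, the average of $\varphi(p/\bar p)$ over $Z$ is a strictly convex function of $\theta/\bar\theta$. This is because $\varphi$ is non-affine and $Z$ has a positive density on $(0,\infty)$. The distribution of $\theta/\bar\theta$ depends on $N$ only through $\tau=\Gamma\eta$. By property 3 and Eq. (7), $\langle\varphi\rangle$ therefore decreases strictly with $N$.

Take $N<N'$. Equations (11) and (13) give $\bar p'\ge\bar p$, so $\mu'\le\mu$. We compare the two fits through the intermediate curve $(\delta,\mu')$, which exists by Lemma 1(i).

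If $\delta'\ge\delta$, the two parts of Lemma 1 would give $\langle\varphi\rangle'\ge\langle\varphi\rangle$, a contradiction. Hence $\delta'<\delta$. The lemma then gives $J'>J$ and, under the condition in (c), $T'/\bar p'>T/\bar p$. This proves (c).

The fitted volume is proportional to $N/(\bar p^{\,3}J)$, which by Eqs. (11) and (13) is a constant times $L^3/J$. So $R/L$ decreases. Lemma 1(i) and Eq. (2) give $J\le2/[27h(\delta)]\le2/27$, which completes (b).

It remains to bound $q$ away from 1. By Jensen's inequality in $z$ and $\theta$, $\langle\varphi\rangle$ is at least its value for the variable $2SZ/3$. That variable has a gamma distribution of shape $3/2$ and unit mean. By the crossing argument, its value exceeds that of the massless Boltzmann curve, which has shape 3.

On the other hand, $\langle\varphi\rangle$ for a Tsallis curve is at most its massless value, by Lemma 1(i). The massless value tends to the Boltzmann one as $\delta\to0$. So $\delta$ cannot approach 0. ∎

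For the parton spectrum the dependence is explicit.

**Theorem 3.** Let $\gamma=\lambda\kappa(N/2\pi^2)^{1/3}$ and

$$
X=v_0\,\frac{2304\,(1-e^{-\pi\gamma})}{\pi\gamma\,(\gamma^2+4)(\gamma^2+16)(\gamma^2+36)} . \tag{14}
$$

The second-moment fit of the parton spectrum exists for every $N$ and is given by

$$
\boxed{\;q=\frac98+\frac{5X}{8(2+5X)},\qquad T=\frac{5\bar\theta}{4L}\,\frac{1+X}{2+5X},\qquad V=2\pi^2L^3\,\frac{h(q-1)}{h(\delta_0)}\;} \tag{15}
$$

In particular, $q$ does not depend on $L$. As $N\to\infty$,

$$
q-\frac98\simeq\frac{720\,v_0}{\pi\gamma^7}\propto N^{-7/3}.
$$

*Proof.* Equation (10), with $\langle Z^2\rangle=6$ and property 2, gives

$$
\frac{\langle E^2\rangle}{\bar E^2}=\frac53(1+X),\qquad X=\frac{16\,v_0}{5\pi}\int_0^\pi\sin^6\eta\;e^{-\gamma\eta}\,d\eta . \tag{16}
$$

Put $I_k=\int_0^\pi\sin^k\eta\,e^{-\gamma\eta}d\eta$. Two integrations by parts give $I_k=k(k-1)I_{k-2}/(\gamma^2+k^2)$, and $I_0=(1-e^{-\pi\gamma})/\gamma$. This yields Eq. (14).

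Equating Eq. (16) with the last relation of Eq. (2) gives $\delta=(1+5X)/(8+20X)$, which lies in $(1/8,1/4)$. The other two relations of Eq. (2), with Eqs. (11) and (13), give $T$ and $V$. ∎

**Table I.** Values of Eq. (15) for $q_0=1.1$. At fixed $L$, $\bar E$ grows as $N^{1/3}$.

| $\gamma$ | $\to0$ | 1/2 | 1 | 2 | $\infty$ |
|---|---|---|---|---|---|
| $q$ | 1.162 | 1.145 | 1.136 | 1.128 | 1.125 |
| $3T/\bar E$ | 0.515 | 0.564 | 0.593 | 0.616 | 0.625 |
| $R/L$ | 2.11 | 1.96 | 1.89 | 1.84 | 1.82 |

**The fall of $q$.** The decrease is caused by equilibration, as proposed in Ref. [4], but $q-1$ does not measure the distance from equilibrium. If $P_0$ is a point mass, the collision term vanishes everywhere. The spectrum is then proportional to $E^{1/2}e^{-E/T_c}$, and Eq. (15) gives $q=9/8$. This excess over 1 comes from the temperature profile and the flow. The approach to $9/8$ is algebraic because rays with small $\eta$ escape with few collisions at any multiplicity.

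**The fall of $R$.** The fitted radius decreases even when the geometrical size $L$ is fixed. At fixed yield and mean momentum, lowering $q$ increases $J$, and the normalization $V$ must compensate. No shrinking of the source is involved.

**The power-law tail.** The fitted $q$ also differs from the asymptotic index, which does not change at all. At every finite $N$, the parton spectrum $d^3N/d^3p$ lies between two positive multiples of $E^{-q_0/\delta_0}$ at large $E$.

To see this, note that without collisions Eq. (12) gives a spectrum proportional to $E^{-3/2}(1+\delta_0E/T_c)^{3/2-q_0/\delta_0}$. By property 1, the true spectrum is at least $e^{-\pi\Gamma}$ times this one, which is the lower bound.

For the upper bound, apply property 3 as in Theorem 2. It shows that $\langle(E-a)_+\rangle$ is at most its collisionless value, which is $O(a^{4-q_0/\delta_0})$. Since $d^3N/d^3p$ decreases with $E$, the range $a<E<2a$ alone contributes at least a constant times $a^4\,d^3N/d^3p|_{E=2a}$ to this average. The upper bound follows.

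**Strangeness.** We now divide the partons into light and strange ones, with degeneracies $g_l+g_s=g$, and include pair production [23]. All pairs have the same total cross section and angular distribution. In a collision:

- two light partons become $s\bar s$ with probability $\alpha\in(0,1)$;
- two strange partons become light with probability $\beta\in(0,1)$, averaged over quarks and antiquarks;
- in all other cases the flavours are unchanged.

Detailed balance requires $\alpha g_l^2=\beta g_s^2$. All partons are light at $t=0$.

The proof of Theorem 1 applies to each component. The inclusive distribution is unchanged. The strange distribution is Eq. (8) with $P$ replaced by $P^s$, where $P^l=P-P^s$ and

$$
\partial_\tau P^s=\alpha B(P^l,P^l)+(1-\beta)B(P^s,P^s)+B(P^s,P^l)-P^s . \tag{17}
$$

The gain terms for the pair $(P^l,P^s)$ are positive and bilinear, so Wild's series again gives the solution.

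**Theorem 4.** The strange fraction $N_s/N$ increases strictly with $N$ and tends to $g_s/g$. At every $N$, the second-moment fits of the strange and inclusive parton spectra satisfy

$$
q_s<q,\qquad T_s>T,\qquad R_s<R .
$$

*Proof.* The local strange fraction $\chi=\int dP^s$ obeys

$$
\dot\chi=\alpha(1-\chi)^2-\beta\chi^2,\qquad\chi(0)=0 .
$$

It increases strictly to $g_s/g$. It is also strictly concave, since $\ddot\chi=-2[\alpha(1-\chi)+\beta\chi]\dot\chi$.

The quantity $\int(\theta-\bar\theta)\,dP^s$ obeys a homogeneous linear equation and starts at zero, so it vanishes. Put $y=\int(\theta/\bar\theta-1)^2dP^s$, $A_1=\langle(1-\xi)^2\rangle$ and $A_2=\langle\xi^2\rangle$, so that $A_1+A_2=1-\lambda$. Equation (17) gives

$$
\dot y+y=(1-\lambda)\big[\alpha(1-\chi)(v-y)+(1-\beta)\chi y\big]+A_1(1-\chi)y+A_2\chi(v-y).
$$

Substituting $y=\chi v+c$ and $\dot v=-\lambda v$, we obtain

$$
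\dot c=-k(\tau)\,c-\lambda v\dot\chi,\qquad c(0)=0,
$$

with $k$ bounded. Hence $c<0$ for all $\tau>0$.

Now define $M_j=\langle S^j\chi(\Gamma\eta)\rangle/\langle S^j\rangle$. By Eq. (10), $N_s/N=M_0$, which proves the first statement, and $\bar E_s/\bar E=M_1/M_0$.

The distribution of $\eta$ is symmetric about $\pi/2$. In $M_j$ we may therefore replace $\chi(\Gamma\eta)$ by

$$
W(S)=\tfrac12\big[\chi(\Gamma\eta)+\chi(\Gamma(\pi-\eta))\big].
$$

By concavity of $\chi$, $W$ increases strictly with $S$. We have

$$
M_1-M_0=\Big\langle W\Big(\frac43S-1\Big)\Big\rangle,\qquad M_0-2M_1+M_2=\Big\langle W\Big(1-\frac83S+\frac85S^2\Big)\Big\rangle .
$$

Each polynomial has zero mean and changes sign once on $(0,1)$, the first upwards and the second downwards. Hence $M_1>M_0$ and $M_0+M_2<2M_1$. These give $\bar E_s>\bar E$ and $M_0M_2<M_1^2$.

Let $\langle\cdot\rangle_2$ denote the average with weight $\sin^6\eta$, so that $\langle\chi\rangle_2=M_2$ and $\langle v\rangle_2=X$. Since $\chi$ increases and $v$ decreases, Chebyshev's integral inequality gives $\langle\chi v\rangle_2\le M_2X$. Therefore

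$$
\frac{\langle E^2\rangle_s}{\bar E_s^2}=\frac53\,\frac{M_0}{M_1^2}\,\langle\chi+\chi v+c\rangle_2<\frac53\,\frac{M_0M_2}{M_1^2}(1+X)<\frac53(1+X).
$$

The left side is at least $\langle Z^2\rangle/\langle Z\rangle^2=3/2$, so the fit exists. Equations (2) and (16) now give $q_s<q$. Together with $\bar E_s>\bar E$ and $N_s/g_s<N/g$, Eq. (2) also gives $T_s>T$ and $V_s<V$. ∎

This is the direction of the ordering with strangeness reported in Ref. [4]. Here it arises with equal mean free paths for all flavours, because every strange quark has passed through at least one collision. The ordering alone is therefore not sufficient evidence for an earlier freeze-out.

**Scope.** These results are exact statements about a model, and we have not refitted the data. The fireball is spherical rather than boost invariant. The parameters are defined by moments rather than by a $\chi^2$ fit on a finite window. The value $9/8$ belongs to the second-moment fit, whereas Theorem 2 holds for every $\varphi$. Theorem 4 concerns partons, and the mass ordering among the baryons is not derived.

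The kaon values of Ref. [4], $1.141\le q\le1.150$, lie in the range allowed by Eq. (15). Most of the baryon values lie below $9/8$. Fragmentation and a hadron mass can only raise the second-moment value of $q$, by Jensen's inequality and Lemma 1. The model thus reproduces the direction of the baryon trends, but not their numerical values.

## III. Summary

We have constructed an exact solution of the nonlinear Boltzmann equation for a finite, expanding parton fireball with strangeness production, and derived the multiplicity dependence of its Tsallis parameters. The results are as follows.

- At fixed size, $q$ falls, $T$ rises, and $R$ falls while staying bounded away from zero. This holds for any opacity, angular distribution, scale-invariant fragmentation function and convex matching statistic. It holds for any hadron mass, with $T\le m$ assumed for the rise of $T$ when $m>0$.

- For the parton spectrum, the three parameters are given in closed form by Eq. (15). The multiplicity dependence of $q$ is fixed by two constants, $q_0$ and $\lambda\kappa$.

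- Equilibration drives the second-moment value of $q$ to $9/8$ rather than to 1, with corrections of order $N^{-7/3}$. The asymptotic power-law index does not change.

- The fitted radius decreases without any decrease in the size of the source.

- Strangeness is enhanced with multiplicity. Strange quarks have a smaller $q$, a larger $T$ and a smaller $R$ than the inclusive spectrum, without a flavour-dependent freeze-out.
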